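\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{Krall-Type Polynomials for the Root System $BC_n$\\ and Rigidity of the Selberg Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krall's Jacobi-type polynomials are orthogonal for a Jacobi weight with a point mass at an endpoint of exponent zero, and they satisfy a fourth-order differential equation. We find their analogues among symmetric polynomials in $n$ variables, for every positive value of the Jack parameter $\theta$. They deform the Heckman--Opdam Jacobi polynomials of type $BC_n$, are orthogonal for the Selberg inner product plus a boundary term, and are eigenfunctions of $n$ independent commuting differential operators. For $n\geq2$ and $\theta\neq1$, we show that no other deformation on the faces $x_i=0$ retains the triangularity of the Jacobi polynomials and the upper part of their Pieri rule. In particular, the exponent must be zero. We also show that no measure on these faces retains even the triangularity.
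\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 33C52; 33C47; 33C67

\section{Introduction}

Let $\alpha,\beta>-1$ and $t>0$, and consider on $[0,1]$ the measure
\begin{gather}
x^\beta(1-x)^\alpha\,\dd x+t^{-1}\delta_0.\label{one}
\end{gather}
H.L.~Krall~\cite{Kr} discovered that for $\beta=0$ its orthogonal polynomials are eigenfunctions of a fourth-order differential operator. Koornwinder~\cite{Ko} described the polynomials for all $\beta$ and wrote Krall's operator as a product of two second-order operators. Gr\"unbaum and Haine~\cite{GH} and Zhedanov~\cite{Zh} explained them by Darboux transformations of the recurrence relation. The one-variable theory is now complete: a differential equation of finite order exists exactly when $\beta$ is a nonnegative integer, see Kwon and Lee~\cite{KL} and the solution of the Bochner--Krall problem by Castillo and Shapiro~\cite{CS}.

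The Jacobi polynomials are the rank-one case of the Heckman--Opdam polynomials of type $BC_n$, which depend on a further parameter $\theta>0$. This raises the question whether the polynomials of~\eqref{one} are also the rank-one case of such a family. For $\theta=1$ they are, because determinants turn any orthogonal system on the line into an orthogonal system of symmetric polynomials. No such device exists for general $\theta$, see Olshanski~\cite{Ol} for the families that are known to extend. The multivariable Krall polynomials in the literature live on the ball or the simplex. Fern\'andez, P\'erez, Pi\~nar and Xu~\cite{FPPX} added a point mass. Iliev~\cite{Il}, Mart\'inez and Pi\~nar~\cite{MP}, and Delgado, Fern\'andez and Iliev~\cite{DFI} obtained higher-order partial differential equations by modifying one factor in a separation of variables. To our knowledge, the root system question was open for $\theta\neq1$, with neither an example nor an obstruction known. We answer it here.

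Let $\Lambda$ be the algebra of real symmetric polynomials in $x_1,\dots,x_n$. Denote by $e_1,\dots,e_n$ the elementary symmetric polynomials, and put $e=e_n=x_1\cdots x_n$. The Selberg inner product is
\begin{gather*}
\langle f,g\rangle_\beta=\int_{[0,1]^n}fg\,w_\beta\,\dd x,\qquad w_\beta=\prod_i x_i^\beta(1-x_i)^\alpha\prod_{i<j}|x_i-x_j|^{2\theta}.
\end{gather*}
Partitions have at most $n$ parts. A subset of $[n]=\{1,\dots,n\}$ is identified with its $0$--$1$ vector, and $\bi$ stands for $\{i\}$. Let $J_\la$ be the monic Jack polynomials with parameter $\theta$, and let $\Lambda_\la$ be the span of the $J_\mu$ with $\mu\subset\la$. The monic Jacobi polynomials $P^{(\beta)}_\la\in\Lambda_\la$ are orthogonal for $\langle\,,\rangle_\beta$. We study the positive definite inner products $[\,,]$ on $\Lambda$ with the following properties.
\begin{itemize}\itemsep=0pt
\item[(K1)] $[f,g]=\langle f,g\rangle_\beta$ whenever $f\in e\Lambda$.
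\item[(K2)] There is an orthogonal basis $Q_\la\in J_\la+\sum_{\mu\subsetneq\la}\mathbb R J_\mu$.
\item[(K3)] $e_1Q_\la\in\sum_i\mathbb R\,Q_{\la+\bi}+\Lambda_\la$ for every $\la$.
\end{itemize}
Property (K1) says that the Selberg product is changed only on the faces $x_i=0$. Properties (K2) and (K3) are the triangularity of the Jacobi polynomials and the upper part of their Pieri rule. For $n=1$, the three properties single out the addition of a mass at $0$. For $\theta=1$, they hold for the determinants built from~\eqref{one}, whatever $\beta$ is.

For a real parameter $t$, set
\begin{gather*}
\varphi(y)=y(y+\alpha)+t,\qquad \tau_\la=\prod_{i=1}^n\varphi\bigl(\la_i+\theta(n-i)\bigr).
\end{gather*}
We call $t$ \emph{admissible} if $\varphi(\theta j)>0$ for $0\leq j<n$. For $\alpha\geq0$ this just means $t>0$. If $t$ is admissible, all $\tau_\la$ are positive.

\begin{Theorem}\label{main1}
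Let $\alpha>-1$, $\theta>0$, and let $t$ be admissible. There are differential operators $U$, $V$ on $\Lambda$, of order $2n$ and with polynomial coefficients in $e_1,\dots,e_n$, such that
\begin{gather}
Q_\la=\tau_\la^{-1}\,UP^{(0)}_\la,\qquad [f,g]_t=\bigl\langle U^{-1}f,Vg\bigr\rangle_0\label{defQ}
\end{gather}
have the following properties.
\begin{itemize}\itemsep=0pt
\item[$(a)$] The form $[\,,]_t$ is an inner product satisfying {\rm(K1)--(K3)} with $\beta=0$, and
\[
[Q_\la,Q_\mu]_t=\delta_{\la\mu}\,\frac{\tau_{\la+[n]}}{\tau_\la}\bigl\langle P^{(0)}_\la,P^{(0)}_\la\bigr\rangle_0 .
\]
\item[$(b)$] The $Q_\la$ are joint eigenfunctions of $n$ algebraically independent commuting differential operators. Moreover, $UVQ_\la=\tau_\la\tau_{\la+[n]}Q_\la$.
\item[$(c)$] If $g\in e\Lambda$ has degree $d$ in each variable, then $gQ_\la$ is a linear combination of the $Q_\mu$ with $|\mu_i-\la_i|\leq d$ for all $i$.
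\item[$(d)$] For fixed $f$, $g$ and $t\to\infty$,
\[
[f,g]_t=\int_{[0,1]^n}fg\,w_0\prod_i\bigl(\dd x_i+t^{-1}\delta_0(x_i)\bigr)+O\bigl(t^{-2}\bigr).
\]
The error term vanishes if $n=1$ or $\theta=1$.
\end{itemize}
\end{Theorem}

For $n=1$, the $Q_\la$ are therefore Krall's polynomials and $UV$ is his operator. Our second theorem shows that there is nothing else, and that the error term in $(d)$ cannot be avoided.

\begin{Theorem}\label{main2}
Let $n\geq2$, $\theta>0$, $\theta\neq1$ and $\alpha,\beta>-1$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] An inner product satisfying {\rm(K1)--(K3)} is either $\langle\,,\rangle_\beta$, or else $\beta=0$ and it equals $[\,,]_t$ for an admissible $t$.
\item[$(b)$] An inner product satisfying {\rm(K1)}, {\rm(K2)} and $[f,g]=[fg,1]$ equals $\langle\,,\rangle_\beta$. In particular, adding a nonzero symmetric positive measure on the faces $x_i=0$ of the cube always destroys {\rm(K2)}.
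\end{itemize}
\end{Theorem}

Thus, of all the measures~\eqref{one}, only Krall's original case $\beta=0$ extends to $\theta\neq1$, and its boundary term ceases to be a measure. A related phenomenon occurs on the ball, where the boundary term of Iliev~\cite{Il} involves the spherical Laplacian. We do not treat simultaneous perturbations of the faces $x_i=0$ and $x_i=1$.

Section~\ref{sec2} collects the facts on Jacobi polynomials that we need and two identities for a first-order difference operator. Theorem~\ref{main1} is proved in Section~\ref{sec3}. Sections~\ref{sec4} and~\ref{sec5} prove parts $(a)$ and $(b)$ of Theorem~\ref{main2}, respectively. Section~\ref{sec6} carries the construction over to the Laguerre weight.

\section{Jacobi polynomials and a first-order difference operator}\label{sec2}

Sums over $\la\pm I$ include only those $I\subset[n]$ that give partitions. We put $W=S_n\ltimes\{\pm1\}^n$ and
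\begin{gather*}
a=\frac{\alpha+\beta+1}2,\qquad b=\frac{\beta-\alpha+1}2,\qquad l^{(\beta)}(\la)_i=\la_i+\theta(n-i)+a,\qquad R^{(\beta)}_\la=\frac{P^{(\beta)}_\la}{P^{(\beta)}_\la(0)}.
\end{gather*}
We use four groups of known results. In them $l=l^{(\beta)}(\la)$. When $\la_n=0$ and $\alpha+\beta\leq-1$, the formulas are understood by continuity in the parameters.

\emph{Binomial formula}~\cite[Propositions~2.1 and~2.3]{OO}. For generic parameters there is a basis $I^{(\beta)}_\mu$ of the $W$-invariant polynomials, compatible with the degree filtration, with the following properties. The polynomial $I^{(\beta)}_\mu$ has degree $2|\mu|$, vanishes at $l^{(\beta)}(\nu)$ unless $\mu\subset\nu$, and does not vanish at $l^{(\beta)}(\mu)$. With a suitable normalization,
\begin{gather}
R^{(\beta)}_\la=\sum_\mu I^{(\beta)}_\mu(l)\,J_\mu.\label{binom}
\end{gather}

\emph{Evaluation and norm formulas}~\cite{HS}, \cite[Section~7]{vD}. Up to nonzero factors independent of $\la$,
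\begin{gather}
P^{(\beta)}_\la(0)=(-1)^{|\la|}\prod_i\frac{\Gamma(l_i+a)\Gamma(l_i+b)}{\Gamma(2l_i)}\prod_{i<j,\pm}\frac{\Gamma(l_i\pm l_j+\theta)}{\Gamma(l_i\pm l_j)},\label{eval}\\
\bigl\langle R^{(\beta)}_\la,R^{(\beta)}_\la\bigr\rangle_\beta=\prod_i\frac{\Gamma(l_i+1-a)\Gamma(l_i+1-b)}{l_i\,\Gamma(l_i+a)\Gamma(l_i+b)}\prod_{i<j,\pm}\frac{\Gamma(l_i\pm l_j+1-\theta)}{(l_i\pm l_j)\Gamma(l_i\pm l_j+\theta)}.\label{norm}
\end{gather}

\emph{Pieri rules}~\cite[Chapter~VI]{Ma}, \cite[Section~6]{vD}. The product $e_rJ_\la$ is a combination, with positive coefficients, of all $J_{\la+I}$ with $|I|=r$. We write $e_1J_\la=\sum_i\psi_i(\la)J_{\la+\bi}$, and we have $eJ_\la=J_{\la+[n]}$. The product $e_rP^{(\beta)}_\la$ involves only $P^{(\beta)}_{\la+\delta}$, where $\delta\in\{0,\pm1\}^n$ has at most $r$ nonzero entries. For $r=1$,
\begin{gather}
-e_1R^{(\beta)}_\la=\sum_{i}\sum_{\eta=\pm1}B^{(\beta)}_{i,\eta}(l)\bigl(R^{(\beta)}_{\la+\eta\bi}-R^{(\beta)}_\la\bigr),\label{pieri}\\
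B^{(\beta)}_{i,\eta}(l)=\frac{(y+a)(y+b)}{2y(2y+1)}\prod_{k\neq i}\frac{(y+l_k+\theta)(y-l_k+\theta)}{(y+l_k)(y-l_k)},\qquad y=\eta l_i.\nonumber
\end{gather}

\emph{Differential equations}~\cite[Part~I, Chapter~1]{HS}. For each $W$-invariant polynomial $F$ there is a differential operator $F_{(\beta)}$ of order $\deg F$ with $F_{(\beta)}P^{(\beta)}_\la=F(l)P^{(\beta)}_\la$. Its coefficients are polynomials in $e_1,\dots,e_n$ and in $\alpha$, $\beta$, $\theta$, so $F_{(\beta)}$ is defined for all $\beta$. Up to an additive constant, $F=\sum l_i^2$ gives
\begin{gather}
H_{(\beta)}=\sum_i\bigl(x_i(x_i-1)\partial_i^2+((\alpha+\beta+2)x_i-\beta-1)\partial_i\bigr)+2\theta\sum_{i\neq j}\frac{x_i(x_i-1)}{x_i-x_j}\partial_i.\label{H}
\end{gather}

Our main tool is the operator
\begin{gather*}
(Df)(l)=\sum_{\ep\in\{\pm1\}^n}A(\ep l)\,f\bigl(l+\half\ep\bigr),\qquad A(y)=\prod_i\frac1{2y_i}\prod_{i<j}\Bigl(1+\frac{\theta}{y_i+y_j}\Bigr),
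\end{gather*}
where $\ep l=(\ep_il_i)_i$. It is a rational limit of an operator of Rains~\cite{R1}. The next three lemmas are degenerate forms of his results: the action on interpolation polynomials, a special connection formula~\cite{R1}, and a case of the braid, or star--triangle, relation~\cite{R2}. We include direct proofs.

\begin{Lemma}\label{degree}
If $f$ is a $W$-invariant polynomial, so is $Df$, and $\deg Df\leq\deg f-2n$.
\end{Lemma}
\begin{proof}
The function $Df$ is $W$-invariant and has at most simple poles on the reflecting hyperplanes. Hence it is a polynomial. Write $Df=\prod_i(2l_i)^{-1}\sum_\ep\ep_1\cdots\ep_n\,G(\ep l)$, where
\[
G(y)=\prod_{i<j}\Bigl(1+\frac{\theta}{y_i+y_j}\Bigr)f\bigl(y_1+\half,\dots,y_n+\half\bigr).
\]
Then $G$ is a linear combination of terms $\partial^\gamma f\prod_{ij\in E}(y_i+y_j)^{-1}$, where $E$ is a graph on $[n]$. Let $C$ be a connected component of $E$, with $E_C$ edges. Changing all signs in $C$ shows that the term cancels in the sum over $\ep$ unless $E_C+\sum_{i\in C}\gamma_i\equiv|C|\pmod2$. Since $E_C\geq|C|-1$, a surviving term has $|E|+|\gamma|\geq n$.
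\end{proof}

\begin{Lemma}\label{contig}
Let $L=l^{(\beta+1)}(\mu)$. For a sign vector $\ep$ put $I=\{i:\ep_i=1\}$, so that $L+\half\ep=l^{(\beta)}(\mu+I)$. Then $A(\ep L)\neq0$ if and only if $\mu+I$ is a partition, and
\begin{gather}
\sum_\ep A(\ep L)\,R^{(\beta)}_{\mu+I}=c_\beta\,e\,R^{(\beta+1)}_\mu,\label{christ}
\end{gather}
with $c_\beta\neq0$ independent of $\mu$.
\end{Lemma}
\begin{proof}
We have $L_1>\dots>L_n>0$ and $L_i-L_j\geq\theta(j-i)$ for $i<j$. So a factor of $A(\ep L)$ vanishes exactly when $\mu_i=\mu_{i+1}$, $\ep_i=-1$ and $\ep_{i+1}=1$ for some $i$. This is the first claim.

By continuity, we may prove~\eqref{christ} for generic parameters. The polynomial $DI^{(\beta)}_\nu$ has degree at most $2|\nu|-2n$, and it vanishes at $l^{(\beta+1)}(\mu)$ unless $\nu\subset\mu+[n]$. It is therefore zero if $\nu_n=0$, and a multiple of $I^{(\beta+1)}_{\nu-[n]}$ otherwise. By~\eqref{binom}, the left-hand side of~\eqref{christ} equals $e\sum_\nu c(\nu)I^{(\beta+1)}_\nu(L)J_\nu$, with $c(\nu)$ independent of $\mu$. Comparing leading coefficients gives
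\[
c(\mu)=A(L)\,P^{(\beta+1)}_\mu(0)\big/P^{(\beta)}_{\mu+[n]}(0).
\]
By~\eqref{eval}, this is a nonzero constant.
\end{proof}

For a parameter $s$, define
\begin{gather*}
\Phi(l)=\prod_i\bigl(l_i^2-s^2\bigr),\qquad \Psi(l)=\prod_i\bigl((l_i-\half)^2-s^2\bigr)\bigl((l_i+\half)^2-s^2\bigr).
\end{gather*}
Both polynomials are $W$-invariant.

\begin{Lemma}\label{star}
As difference operators, $D\,\Psi\,D=\Phi\,D^2\,\Phi$.
\end{Lemma}
\begin{proof}
We have $\Psi(l+\half\ep)=\Phi(l)\Phi(l+\ep)$. Fix $\delta\in\{0,\pm1\}^n$ and put $Z=\{i:\delta_i=0\}$. The coefficient of the shift by $\delta$ in $D\Psi D-\Phi D^2\Phi$ is
\begin{gather*}
\Phi(l)\sum_\ep A(\ep l)\,A\bigl(\ep'(l+\half\ep)\bigr)\bigl(\Phi(l+\ep)-\Phi(l+\delta)\bigr),\qquad \ep'=2\delta-\ep,
\end{gather*}
where $\ep_j=\delta_j$ for $j\notin Z$. Put $y=\ep l$. A pair $i\in Z$, $j\notin Z$ contributes the factor
\[
\Bigl(1+\frac\theta{y_j+y_i}\Bigr)\Bigl(1+\frac\theta{y_j-y_i}\Bigr),
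\]
which does not depend on $\ep_i$. So the coefficient is a multiple of the coefficient of the zero shift for the same identity in $|Z|$ variables. It vanishes trivially if $Z=\varnothing$, and by induction on $n$ it vanishes for every $\delta\neq0$. Hence $D\Psi D-\Phi D^2\Phi$ is multiplication by a function. This function is zero, because $D1=0$ and $D^2\Phi=0$ by Lemma~\ref{degree}.
\end{proof}

When $\beta$ is fixed we write $P_\la=P^{(\beta)}_\la$ and $P^+_\la=P^{(\beta+1)}_\la$, and we denote their squared norms by $h_\la$ and $h^+_\la$. Lemma~\ref{contig} and the identity $\langle ef,g\rangle_\beta=\langle f,g\rangle_{\beta+1}$ give
\begin{gather}
eP^+_\mu=\sum_Id_{\mu,\mu+I}P_{\mu+I},\qquad P_\la=\sum_Ik_{\la,\la-I}P^+_{\la-I},\qquad k_{\la\mu}=d_{\mu\la}\frac{h_\la}{h^+_\mu},\label{dk}
\end{gather}
where all the coefficients are nonzero. We shall meet families of the form
\begin{gather}
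Q_\la=\sum_I\ka_I(\la)\,k_{\la,\la-I}\,P^+_{\la-I},\qquad \ka_\varnothing=1.\label{kappa}
\end{gather}
The number $\ka_I(\la)$ is defined whenever $\la$ and $\la-I$ are partitions.

\begin{Lemma}\label{remainder}
For any family~\eqref{kappa}, there are nonzero constants $c_{i,I}(\la)$ such that
\begin{gather*}
e_1Q_\la-\sum_i\psi_i(\la)Q_{\la+\bi}\equiv\sum_i\sum_{I\not\ni i}c_{i,I}(\la)\bigl(\ka_I(\la)-\ka_I(\la+\bi)\bigr)P^+_{\la+\bi-I}\pmod{\Lambda_\la}.
\end{gather*}
\end{Lemma}
\begin{proof}
If $\la+\bi-I$ is a partition, so are $\la-I$ and $\la+\bi$, its componentwise minimum and maximum with $\la$. By~\eqref{pieri}, the only terms outside $\Lambda_\la$ on the left are the $P^+_{\la+\bi-I}$ with $i\notin I$. Their coefficients are
\[
\ka_I(\la)\,k_{\la,\la-I}\,\psi_i(\la-I)-\ka_I(\la+\bi)\,k_{\la+\bi,\la+\bi-I}\,\psi_i(\la).
\]
These vanish when all $\ka_I=1$, by~\eqref{pieri} for $P_\la$.
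\end{proof}

\section{Krall--Jacobi-type polynomials and a factorization identity}\label{sec3}

In this section we take $s^2=\alpha^2/4-t$, so that $\Phi\bigl(l^{(-1)}(\la)\bigr)=\tau_\la$ and $\Phi\bigl(l^{(1)}(\la)\bigr)=\tau_{\la+[n]}$. The operators of Theorem~\ref{main1} are
\begin{gather*}
U=\Phi_{(-1)},\qquad V=\Phi_{(1)}.
\end{gather*}
Both preserve every $\Lambda_\la$. Their diagonal entries in the Jack basis are $\tau_\la$ and $\tau_{\la+[n]}$, respectively. The theorem rests on the following identities.

\begin{Theorem}\label{fact}
We have $Ue=eV$ and $VU=\Psi_{(0)}$. In particular, $VUP^{(0)}_\la=\tau_\la\tau_{\la+[n]}P^{(0)}_\la$.
\end{Theorem}

\begin{Remark}
For $n=1$ this is Koornwinder's factorization~\cite{Ko}, which was also used on the ball in~\cite{MP}. For $\theta=1$ it is a tensor power of the one-variable identity. For other $\theta$ it does not reduce to one variable.
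\end{Remark}

\begin{proof}[Proof of Theorem~\ref{fact}]
Formula~\eqref{H} shows that $H_{(-1)}e=e\bigl(H_{(1)}+\text{const}\bigr)$. Hence $eP^{(1)}_\mu$ is an eigenfunction of $H_{(-1)}$ in $\Lambda_{\mu+[n]}$. The diagonal entries $\sum_i\la_i(\la_i+\alpha+2\theta(n-i))$ of $H_{(-1)}$ increase strictly when a box is added to $\la$. So this eigenspace in $\Lambda_{\mu+[n]}$ is a line. As $U$ commutes with $H_{(-1)}$, we get
\[
UeP^{(1)}_\mu=\tau_{\mu+[n]}\,eP^{(1)}_\mu=eVP^{(1)}_\mu .
\]

Now let $\theta$ be irrational and $\beta$ large. Apply Lemma~\ref{star} to the function $l^{(\beta)}(\la)\mapsto R^{(\beta)}_\la$, extended arbitrarily to $\la\in\mathbb Z^n$, and evaluate at $l^{(\beta+2)}(\mu)$. No coefficient has a pole at the points involved. By~\eqref{christ}, used twice on each side,
\begin{gather*}
e\,\Psi_{(\beta+1)}\,e\,R^{(\beta+2)}_\mu=\Phi_{(\beta)}\,e^2\,\Phi_{(\beta+2)}R^{(\beta+2)}_\mu .
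\end{gather*}
Thus $e\Psi_{(\beta+1)}e=\Phi_{(\beta)}e^2\Phi_{(\beta+2)}$. This identity is polynomial in the parameters, so it holds for all of them. At $\beta=-1$ it gives
\[
e\Psi_{(0)}e=(Ue)(eV)=(eV)(Ue).
\]
Since $e$ is not a zero divisor in the ring of differential operators, $VU=\Psi_{(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
$(a)$ The polynomials~\eqref{defQ} have the triangular form required in (K2), and $VQ_\la=\tau_{\la+[n]}P^{(0)}_\la$. This gives the formula for $[Q_\la,Q_\mu]_t$, so the form is symmetric and positive definite. Since $V$ is symmetric for $\langle\,,\rangle_1$,
\[
[ef,g]_t=\bigl\langle eV^{-1}f,Vg\bigr\rangle_0=\bigl\langle V^{-1}f,Vg\bigr\rangle_1=\langle f,g\rangle_1=\langle ef,g\rangle_0,
\]
which is (K1). Finally, apply $\tau_{\la+[n]}V^{-1}$ to the expansion~\eqref{dk} of $P^{(0)}_\la$. We find that $Q_\la$ has the form~\eqref{kappa}, with
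\begin{gather}
\ka_I(\la)=\prod_{i\in I}\ka^\circ_i(\la_i),\qquad \ka^\circ_i(m)=\frac{\varphi(m+\theta(n-i)+1)}{\varphi(m+\theta(n-i))}.\label{kzero}
\end{gather}
Lemma~\ref{remainder} then yields (K3).

$(b)$ For any $W$-invariant polynomial $F$, the operator $UF_{(0)}V$ has $Q_\la$ as an eigenfunction, with eigenvalue $(\Psi F)\bigl(l^{(0)}(\la)\bigr)$. These operators commute. The ideal generated by $\Psi$ contains $n$ algebraically independent elements.

$(c)$ By (K1), multiplication by $g$ is symmetric for $[\,,]_t$. By the Pieri rule, it maps $\Lambda_\la$ into $\Lambda_{\la+(d,\dots,d)}$.

$(d)$ For a constant $c$, and $c'=n(\alpha+1)+\theta n(n-1)$, we have
\[
U=t^n+t^{n-1}\bigl(H_{(-1)}+c\bigr)+\cdots,\qquad V=t^n+t^{n-1}\bigl(H_{(1)}+c+c'\bigr)+\cdots.
\]
Also $H_{(\pm1)}=H_{(0)}\pm\mathcal E$, where $\mathcal E=\sum_i(x_i-1)\partial_i$. So the coefficient of $t^{-1}$ in $[f,g]_t$ is $\langle(\mathcal E+c')(fg),1\rangle_0$. Since $\sum_i\partial_i\bigl((x_i-1)w_0\bigr)=c'w_0$, integration by parts turns this into the sum of the integrals of $fgw_0$ over the faces $x_i=0$.

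For $n=1$, (K1) shows that $[f,g]_t-\langle f,g\rangle_0$ is a multiple of $f(0)g(0)$, and $f=g=1$ gives the multiple $t^{-1}$. For $\theta=1$, conjugation by $\prod_{i<j}(x_i-x_j)$ turns $U$ and $V$ into tensor powers of the one-variable operators, and the claim follows from the case $n=1$.
\end{proof}

\section{Boundary deformations and separation of variables}\label{sec4}

Throughout this section and the next, $n\geq2$, $\theta\neq1$, and $[\,,]$ is an inner product satisfying (K1) and (K2). We say that it is of \emph{moment type} if $[f,g]=[fg,1]$. A partition is \emph{strict} if $\la_1>\dots>\la_n\geq1$. Theorem~\ref{main2}\,$(a)$ will follow from Propositions~\ref{deep} and~\ref{spread}. Both are proved for the moment type as well, for use in Section~\ref{sec5}.

By (K1), the coefficient of $P^+_\mu$ in $Q_\la$ is $[Q_\la,eP^+_\mu]/h^+_\mu$. It vanishes unless $\mu\subset\la\subset\mu+[n]$. Hence the $Q_\la$ have the form~\eqref{kappa}. Put $r(\la)=[Q_\la,Q_\la]/h_\la>0$. Parseval's formula, applied to both sides of $[eP^+_\mu,eP^+_\nu]=\langle eP^+_\mu,eP^+_\nu\rangle_\beta$, gives
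\begin{gather}
\sum_\la d_{\mu\la}d_{\nu\la}h_\la\left(\frac{\ka_{\la-\mu}(\la)\,\ka_{\la-\nu}(\la)}{r(\la)}-1\right)=0.\label{pars}
\end{gather}
If $\la-I$ and $\la-I^c$ are both partitions and we take them for $\mu$ and $\nu$, the sum has a single term. Therefore
\begin{gather}
\ka_I(\la)\,\ka_{I^c}(\la)=r(\la).\label{corner}
\end{gather}
In particular, no $\ka_I$ vanishes on a strict partition. Set
\begin{gather*}
q(y)=\Bigl(y-\frac{\alpha+\beta}2\Bigr)\Bigl(y-\frac{\beta-\alpha}2\Bigr),\qquad \omega(y)=\frac{q(y)}{2y(2y+1)},\qquad p(u)=1-\frac{\theta(\theta-1)}{u(u+1)}.
\end{gather*}

\begin{Lemma}\label{weights}
Let $Z\subset[n]$, let $\la$ and $\la-Z^c$ be partitions, and put $L=l^{(\beta+1)}(\la)$. Equation~\eqref{pars} for this pair reads
\begin{gather}
\sum_{Y\subset Z}w_Y\left(\frac{\ka_Y\,\ka_{Y\cup Z^c}}{r}(\la+Y)-1\right)=0,\qquad w_Y\propto\prod_{i\in Z}\omega(y_i)\prod_{\substack{i<j\\ i,j\in Z}}p(y_i+y_j).\label{EZ}
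\end{gather}
Here $y_i=L_i$ for $i\in Y$, $y_i=-L_i$ for $i\in Z\setminus Y$, and $w_Y\neq0$ whenever $\la+Y$ is a partition.
\end{Lemma}
\begin{proof}
By Lemma~\ref{contig}, $w_Y$ is proportional to $A(y')A(y'')\bigl\langle R^{(\beta)}_{\la+Y},R^{(\beta)}_{\la+Y}\bigr\rangle_\beta$. Here $y'_i=y''_i=y_i$ for $i\in Z$, while $y'_j=-L_j$ and $y''_j=L_j-1$ for $j\notin Z$. Insert~\eqref{norm} and use $\Gamma(z+1)=z\Gamma(z)$. Up to factors independent of $Y$, an index $i\in Z$ contributes $\omega(y_i)$, and a pair inside $Z$ contributes $p(y_i+y_j)$. For a pair $i\in Z$, $j\notin Z$, changing $y_i$ from $-L_i$ to $L_i$ multiplies $A(y')A(y'')$ by
\[
\prod_{u\in\{L_i+L_j-1,\ L_i-L_j\}}\frac{(u+1)(u+\theta)}{u(u+1-\theta)}
\]
and divides the norm by the same quantity.
\end{proof}

\begin{Lemma}\label{separ}
Let $i\notin I$, and suppose that both sides of
\begin{gather}
\ka_I(\la)=\ka_I(\la+\bi)\label{sep}
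\end{gather}
are defined. Under {\rm(K3)}, equation~\eqref{sep} always holds. For an inner product of moment type, it holds in each of the following cases:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $\la$ is strict;
\item[$(b)$] $\la_n\geq2$;
\item[$(c)$] $i=n$, $\la_n=0$, and $\la_j-\la_{j+1}\geq3$ for all $j<n$.
\end{itemize}
\end{Lemma}
\begin{proof}
The first claim is immediate from Lemma~\ref{remainder}. Suppose that the inner product is of moment type, and let $u_{\la\mu}$ be the coefficient of $Q_\mu$ in $e_1Q_\la$. If $u_{\la\mu}\neq0$, then $\mu\subset\la+\bi$ for some $i$. By symmetry $u_{\mu\la}\neq0$, so $\la\subset\mu+\bj$ for some $j$. Thus $\mu$ is $\la$, $\la+\bi$, $\la-\bj$, or $\la+\bi-\bj$ with $i\neq j$.

Consider the last possibility. Let $I'$ contain $j$ but not $i$, with $\mu-I'$ a partition. The $i$-th and $j$-th parts of $\mu-I'$ are $\la_i+1$ and $\la_j-2$. So $P^+_{\mu-I'}$ does not occur in the expression of Lemma~\ref{remainder}. Among the $Q$'s in that expression, only $Q_\mu$ can contain it. Hence $u_{\la\mu}\ka_{I'}(\mu)=0$.

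If $\mu$ is strict, take $I'=\{j\}$. If $\mu_n\geq1$ and $i<j$, take $I'=\{i+1,\dots,n\}$, noting that $\mu_i>\mu_{i+1}$. In both cases $\ka_{I'}(\mu)\neq0$ by~\eqref{corner}. Using the symmetry in $\la$ and $\mu$, we conclude that $u_{\la\mu}=0$ if one of the two is strict or if both have $n$ nonzero parts. In cases $(a)$ and $(b)$, this removes every $\mu=\la+\bi-\bj$. In case $(c)$, it removes those with $i=n$. Lemma~\ref{remainder} now gives~\eqref{sep}.
\end{proof}

On strict partitions, $\ka_I(\la)$ thus depends only on the parts $\la_i$ with $i\in I$. There we write $\ka_{\{i\}}(\la)=\ka_i(\la_i)$.

\begin{Proposition}\label{deep}
Assume {\rm(K3)} or moment type. Then one of the following holds for all $i$ and all large $m$:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $\ka_i(m)=1$;
\item[$(b)$] $\beta=0$ and $\ka_i(m)=\ka^\circ_i(m)$, for a real $t\neq0$ such that $\varphi>0$ on $[1,\infty)$.
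\end{itemize}
\end{Proposition}
\begin{proof}
Apply~\eqref{EZ} with $Z=\{i\}$, where $\la$ and $\la+\bi$ are strict and $\la_i=m$. By~\eqref{corner}, it says that the following two expressions are equal:
\begin{gather}
\zeta_i(m):=L_i\,\omega(L_i)\bigl(\ka_i(m+1)-1\bigr)=L_i\,\omega(-L_i)\bigl(1-\ka_i(m)^{-1}\bigr).\label{zeta}
\end{gather}
Write $\ka_i(m)=T(m)/T(m-1)$. Then~\eqref{zeta} becomes
\[
T(m+1)-T(m)=\frac{\omega(-L_i)}{\omega(L_i)}\bigl(T(m)-T(m-1)\bigr).
\]
The factor on the right is positive and equals $1+(2\beta+1)/m+O(m^{-2})$. So either $T$ is constant, or its differences never vanish and are asymptotic to $Cm^{2\beta+1}$ with $C\neq0$. As $\beta>-1$, we conclude that either $\zeta_i\equiv0$, or $\zeta_i$ never vanishes and tends to $(\beta+1)/2$. In both cases $\ka_i(m)\to1$.

Fix $j>1$. By~\eqref{corner}, the quotient $\ka_{\{1,j\}}/\ka_1=\ka_{\{1\}^c}/\ka_{\{1,j\}^c}$ does not depend on $\la_1$. Likewise $\ka_{\{1,j\}}/\ka_j$ does not depend on $\la_j$. Hence $\ka_{\{1,j\}}=c\,\ka_1\ka_j$ on strict partitions, with a constant $c$. Take $Z=\{1,j\}$ in~\eqref{EZ}, and let $\la_j$ and $\la_1-\la_j$ tend to infinity. The four weights have the same nonzero limit, so $c+c^{-1}=2$ and $c=1$. In view of~\eqref{zeta}, the same equation now reads
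\begin{gather*}
\sum_{y_1=\pm L_1}\ \sum_{y_j=\pm L_j}p(y_1+y_j)\left(\frac{\zeta_1\,\omega(y_j)}{y_1}+\frac{\zeta_j\,\omega(y_1)}{y_j}+\frac{\zeta_1\zeta_j}{y_1y_j}\right)=0,
\end{gather*}
where $\zeta_i=\zeta_i(\la_i)$. The constant term of $p$ contributes nothing, by parity. Since $\theta\neq1$, we may replace $p(u)$ by $1/(u(u+1))$. Add the four terms and multiply by
\[
\half\bigl(L_1^2-L_j^2\bigr)\bigl((L_1+L_j)^2-1\bigr)\bigl((L_1-L_j)^2-1\bigr).
\]
With $X_i=L_i^2$ and $\pi(X)=2X+\beta+\half(\beta^2-\alpha^2)$, the result is
\begin{gather}
(X_1-X_j)\bigl(\beta\zeta_1+\beta\zeta_j-4\zeta_1\zeta_j\bigr)=\zeta_1\pi(X_j)-\zeta_j\pi(X_1).\label{bilinear}
\end{gather}

Divide~\eqref{bilinear} by $X_1$ and let $\la_1\to\infty$ with $\la_j$ fixed. If $\zeta_1\equiv0$, we get $(\beta+2)\zeta_j=0$ for all $j$, which is case $(a)$. Otherwise we get $\beta\bigl(\half(\beta+1)-\zeta_j\bigr)=0$. For $\beta\neq0$, this forces
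\begin{gather}
\zeta_n(1)=\half(\beta+1).\label{bad}
\end{gather}
For $\beta=0$, we have $\pi(X_j)=2q(L_j)>0$, so~\eqref{bilinear} shows that $\zeta_j\neq0$. The variables then separate:
\[
\frac{\pi(X_1)}{\zeta_1}-4X_1=\frac{\pi(X_j)}{\zeta_j}-4X_j .
\]
Call the common constant $4t-\alpha^2$. Then $\zeta_i=q(L_i)\big/\bigl(2(L_i^2-\alpha^2/4+t)\bigr)$, and~\eqref{zeta} gives $\ka_i(m)=\ka_i^\circ(m)$. This holds for all large $m$, and for all $m\geq1$ when $i=n$. The value $t=0$ again leads to~\eqref{bad}.

We show that~\eqref{bad} is impossible. By~\eqref{zeta}, it would give $\ka_n(1)=(\alpha+\beta+2)(\beta+2)/(\alpha+1)$. Take $\la$ as in Lemma~\ref{separ}\,$(c)$ and $Z=\{n\}$. Equation~\eqref{EZ} becomes
\[
(\beta+1)\left(\frac{\ka_{[n-1]}(\la)}{r(\la)}-1\right)+\frac{\alpha+1}{\alpha+\beta+3}\bigl(\ka_n(1)-1\bigr)=0,
\]
that is, $\ka_{[n-1]}(\la)=0$. But $\ka_{[n-1]}(\la)=\ka_{[n-1]}(\la+\bn)\neq0$, because $\la+\bn$ is strict.

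It remains to check the sign of $\varphi$. On strict partitions, $r/\ka_n$ does not depend on $\la_n$. Since $r>0$ and $\ka_n(m)\to1$, we have $\ka_n(m)=\varphi(m+1)/\varphi(m)>0$ for all $m\geq1$. So $\varphi(1)>0$, and $\varphi$ is increasing on $[1,\infty)$.
\end{proof}

We attach \emph{model data} to each case. In case $(a)$ they are $\ka^\circ_I=1$ and $r^\circ=1$. In case $(b)$ they are $\ka^\circ_I(\la)=\prod_{i\in I}\ka_i^\circ(\la_i)>0$ and $1/r^\circ(\la)=\tau_\la/\tau_{\la+[n]}$. The model data satisfy~\eqref{pars}. For admissible $t$ this follows from Theorem~\ref{main1}, and it extends to our $t$ because the identity is rational in $t$.

\begin{Proposition}\label{spread}
Under {\rm(K3)}, we have $\ka_I(\la)=\ka^\circ_I(\la)$ and $r(\la)=r^\circ(\la)$ for all $\la$, and in case $(b)$ the parameter $t$ is admissible. For an inner product of moment type, the same equalities hold whenever $\la_n\geq2$.
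\end{Proposition}
\begin{proof}
Under (K3), we use downward induction on $k$, and we let $\mathcal P$ be the set of partitions with exactly $k$ nonzero parts. For moment type, we take only $k=n$ and $\mathcal P=\{\la:\la_n\geq2\}$. In both situations~\eqref{sep} holds on $\mathcal P$. Below, subsets and complements are taken in $[k]$. When we subtract~\eqref{pars} for the model from~\eqref{pars} for $[\,,]$, the terms with more than $k$ parts cancel by the induction hypothesis.

First we check that $1/r^\circ>0$ on $\mathcal P$. In case $(b)$, its sign is that of $\prod_{0\leq j<n-k}\varphi(\theta j)$, so we may assume $k<n$. Choose $\la\in\mathcal P$ whose nonzero parts are all at least $2$. By~\eqref{sep}, we can add a box in row $k+1$ without changing $\ka_{[k]}$. Hence $\ka_{[k]}(\la)=\ka^\circ_{[k]}(\la)$. The pair $\la$, $\la-[k]$ in~\eqref{pars} then gives $1/r^\circ(\la)=1/r(\la)>0$. For $k=0$ this is all that has to be proved. At the end of the induction, these inequalities show that $t$ is admissible.

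Put $u_I=\ka_I/\ka^\circ_I$, $\rho=r/r^\circ$ and $v_I=u_{I^c}/\rho$. As in~\eqref{corner}, we get
\begin{gather}
u_Iv_I=1\quad\text{wherever both factors are defined}.\label{uv}
\end{gather}
In particular $v_\varnothing=1$. If $\la\in\mathcal P$ and $\la-Z^c$ is a partition, then $\la+Z$ is a partition, and Lemma~\ref{weights}, applied to $Z\cup\{k+1,\dots,n\}$, gives
\begin{gather}
\sum_{Y\subset Z}w^\circ_Y\bigl((u_Yv_{Z\setminus Y})(\la+Y)-1\bigr)=0,\label{Erel}
\end{gather}
with nonzero weights. We have
\[
\frac{w^\circ_Z}{w^\circ_\varnothing}=\frac{w_Z}{w_\varnothing}\prod_{i\in Z}\ka^\circ_i(\la_i)\,\ka^\circ_i(\la_i+1).
\]
This ratio depends only on the $\la_i$ with $i\in Z$. It tends to $1$ when $\la_k$ and the gaps $\la_i-\la_{i+1}$, $i<k$, tend to infinity.

We claim that $u_\bi=1$ wherever it is defined on $\mathcal P$. By~\eqref{sep}, it depends only on $\la_i$, and by Proposition~\ref{deep} it equals $1$ for large $\la_i$. We descend on $\la_i$, after enlarging the earlier rows so that $\la_{i-1}>\la_i$. If $u_\bi(\la+\bi)=1$, then~\eqref{Erel} with $Z=\{i\}$ gives $v_\bi(\la)=1$, and~\eqref{uv} gives $u_\bi(\la)=1$. This proves the claim.

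The same equation now shows that $v_\bi=1$ wherever it is defined. That is, $\rho=u_{\{i\}^c}$ whenever $\la_{i-1}>\la_i$, with no condition when $i=1$. By~\eqref{sep}, it follows that $\rho(\la)=\rho(\la+\bi)$ if $i=1$ or $\la_{i-1}>\la_i+1$. By such steps, performed from the top row down, any two elements of $\mathcal P$ can be raised to a common one. So $\rho$ is constant on $\mathcal P$.

Finally, we show by induction on $|Z|$ that $v_Z(\la)=1$ and $u_Z(\la+Z)=1$ for all $\la\in\mathcal P$ such that $\la-Z^c$ is a partition. By the induction hypothesis, \eqref{Erel} reduces to
\begin{gather}
w^\circ_\varnothing\bigl(v_Z(\la)-1\bigr)+w^\circ_Z\bigl(u_Z(\la+Z)-1\bigr)=0.\label{two}
\end{gather}
A step in a row of $Z$ does not change $v_Z=u_{Z^c}/\rho$, by~\eqref{sep}. A step in a row of $Z^c$ does not change it either, by~\eqref{two} and~\eqref{sep}. The set of these $\la$ is connected by unit steps, so $v_Z$ is a constant $c$. For $\la$ with large gaps, \eqref{uv} gives $u_Z(\la+Z)=c^{-1}$. Passing to the limit in~\eqref{two}, we get $c+c^{-1}=2$. Hence $c=1$, and then~\eqref{two} gives $u_Z(\la+Z)=1$.

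Taking $Z=[k]$ gives $\rho=1$. Therefore $u_I=\rho\,v_{I^c}=1$ for all $I$.
\end{proof}

An inner product is determined by an orthogonal basis and its norms. Proposition~\ref{spread} therefore proves Theorem~\ref{main2}\,$(a)$.

\section{Rigidity of the Selberg weight among measures}\label{sec5}

We now assume that $[\,,]$ is of moment type. Theorem~\ref{main2}\,$(b)$ follows from two propositions, one for each case of Proposition~\ref{deep}.

\begin{Proposition}
In case $(a)$, the inner product is $\langle\,,\rangle_\beta$.
\end{Proposition}
\begin{proof}
Put $\sigma(f)=[f,1]-\langle f,1\rangle_\beta$, and consider the ideal $\mathfrak a=\{f:\sigma(f\Lambda)=0\}$. It contains $e$ by (K1). Let $\la_n\geq2$. Then $Q_\la=P_\la$ by Proposition~\ref{spread}. For $\mu_n=0$, this polynomial is orthogonal to $J_\mu$ in both inner products. The remaining $J_\mu$ are divisible by $e$. Hence $P_\la\in\mathfrak a$.

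Suppose that $\mathfrak a$ contains all $P_\la$ with $\la_n>m$. We show that it contains those with $\la_n=m$, by induction on the number $j$ of parts equal to $m$. Let $Y$ be the set of the last $j$ rows. Then $e_jP_{\la+Y}\in\mathfrak a$. This product contains $P_\la$ with a nonzero coefficient, because $e_jP_\la$ contains $P_{\la+Y}$. By the Pieri rule, every other term has all parts at least $m$, and fewer than $j$ of them equal to $m$. So $P_\la\in\mathfrak a$.

Taking $m=1$ and then $m=0$, we find $1\in\mathfrak a$. Thus $\sigma=0$.
\end{proof}

\begin{Proposition}
Case $(b)$ cannot occur.
\end{Proposition}
\begin{proof}
We work with partitions for which $\la_n$ and all the gaps are large. There Proposition~\ref{spread} gives $Q_\la=\tau_\la^{-1}UP^{(0)}_\la$. Regard $\widehat Q_\la=UR^{(0)}_\la$ as a function of $l=l^{(0)}(\la)$. By~\eqref{christ} and Theorem~\ref{fact},
\[
D\widehat Q=c_0\,\Phi\cdot eR^{(1)} .
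\]
The proof of Lemma~\ref{separ} shows that $-e_1\widehat Q=\widehat E\widehat Q$, where the difference operator $\widehat E$ involves only the shifts $0$ and $\pm\bi$. Let $E^{(\beta)}$ be the difference operator in~\eqref{pieri}. Since the $\widehat Q_\la$ are linearly independent, and so are the $R^{(0)}_\la$, we have
\begin{gather}
D\widehat E=\Phi E^{(1)}\Phi^{-1}D,\qquad DE^{(0)}=E^{(1)}D.\label{inter}
\end{gather}
Put $f(z)=z^2-s^2$, where $s^2=\alpha^2/4-t$. Comparing the coefficients of the shift $\half\ep+\ep_i\bi$ in~\eqref{inter}, we find that $\widehat E$ has the off-diagonal coefficients
\[
B^{(0)}_{i,\eta}(l)\,\frac{f(\eta l_i-\half)}{f(\eta l_i+\half)} .
\]

Next compare the coefficients of the shift $\half\ep$ at the point $L=l-\half\ep$. Let $\ep^j$ be $\ep$ with the $j$-th sign changed, and put $y=\ep l$. Subtracting the second identity in~\eqref{inter} from the first, we see that the diagonal coefficient of $\widehat E-E^{(0)}$ at $l$ equals
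\begin{gather*}
\sum_j\frac{B^{(1)}_{j,\ep_j}(L)\,A\bigl(\ep^j(L+\ep_j\bj)\bigr)}{A(\ep L)}\left(\frac{f(y_j-\half)}{f(y_j+\half)}-1\right)
-\sum_j\frac{A(\ep^jL)\,B^{(0)}_{j,\ep_j}(l-\ep_j\bj)}{A(\ep L)}\left(\frac{f(y_j-\tfrac32)}{f(y_j-\half)}-1\right).
\end{gather*}
After inserting the formulas for $A$ and $B$, this becomes
\begin{gather*}
F(y)=\sum_j\Bigl(\chi\bigl(y_j+\half\bigr)\prod_{k\neq j}p(y_j-y_k)-\chi\bigl(y_j-\half\bigr)\prod_{k\neq j}p(y_k-y_j)\Bigr),\qquad \chi(z)=\frac{z^2-\alpha^2/4}{2z\,(z^2-s^2)}.
\end{gather*}
The diagonal coefficient does not depend on $\ep$, and our points $l$ are Zariski dense. So the rational function $F$ is even in each variable.

Choose $s$ with $\operatorname{Re}s\geq0$. Since $t\neq0$, the function $\chi$ has a pole at $s$, and it is regular at $s+1$. Put $z=y_1-\half$, and take $y_2,\dots,y_n$ generic. The principal part of $F$ at $z=s$ is that of $-\chi(z)G(z)$, where
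\[
G(z)=\prod_{k\geq2}\left(1-\frac{\theta(\theta-1)}{(y_k-z)^2-\frac14}\right).
\]
If $s\neq0$, the pole is simple, so $G(s)$ must be even in $y_2$. It is not, since $\theta\neq1$. If $s=0$, then $\chi(z)=\frac1{2z}-\frac{t}{2z^3}$, and the coefficient of $z^{-2}$ shows that $G'(0)$ must be even in $y_2$. But $G(0)$ is even in $y_2$, and $G'(0)/G(0)=\sum_{k\geq2}g(y_k)$ with $g$ odd and nonzero. Both cases are contradictory.
\end{proof}

\begin{Corollary}
For $n\geq2$ and $\theta\neq1$, the inner products $[\,,]_t$ of Theorem~{\rm\ref{main1}} are not given by any measure.
\end{Corollary}

\section{Krall--Laguerre-type polynomials}\label{sec6}

Krall's list~\cite{Kr} also contains the polynomials for the measure $\mathrm e^{-x}\dd x+t^{-1}\delta_0$ on $[0,\infty)$. They extend in the same way.

\begin{Theorem}
Replace $w_\beta$ by $\prod_ix_i^\beta\mathrm e^{-x_i}\prod_{i<j}|x_i-x_j|^{2\theta}$ on $[0,\infty)^n$, the Jacobi polynomials by the monic multivariable Laguerre polynomials, and $\varphi$ by $\varphi(y)=y+t$ with $t>0$. Then parts $(a)$--$(c)$ of Theorem~{\rm\ref{main1}} remain valid, with operators $U$ and $V$ of order at most $2n$.
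\end{Theorem}
\begin{proof}
Substitute $x/\alpha$ for $x$ and $\alpha t$ for $t$, and let $\alpha\to\infty$. Then $\alpha^{-1}H_{(\beta)}$ tends to the Laguerre operator, whose diagonal entries are $|\la|$. Its triangular eigenfunctions are therefore the limits of $\alpha^{|\la|}P^{(\beta)}_\la(x/\alpha)$, also for $\beta=-1$.

Consequently, $\alpha^{-n}\Phi_{(\beta)}$ converges on every polynomial, for $\beta=0,\pm1$. The limit is a differential operator of order at most $2n$, because this property is expressed by the vanishing of $(2n+1)$-fold commutators with multiplication operators. For $\beta=0$, its coefficients in $t$ generate differential operators whose eigenvalues are all the symmetric polynomials in the $\la_i+\theta(n-i)$. The identities $Ue=eV$ and $VUP^{(0)}_\la=\tau_\la\tau_{\la+[n]}P^{(0)}_\la$ pass to the limit, and so does (K3). The rest of the proof of $(a)$--$(c)$ is unchanged.
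\end{proof}

\begin{Remark}
For $n=2$, the Laguerre polynomials of lowest degree are $P^{(\beta)}_{(1)}=e_1-2(\beta+1+\theta)$ and $P^{(\beta)}_{(1,1)}=e_2-(\beta+1)e_1+(\beta+1)(\beta+1+\theta)$. The construction gives
\begin{gather*}
Q_{(1)}=e_1-2\theta-\frac{2(t+\theta)}{t+\theta+1},\qquad
Q_{(1,1)}=e_2-\frac{t}{t+1}(e_1-2\theta)+\frac{(1-\theta)\,t\,(t+\theta)}{(t+1)(t+\theta+1)}.
\end{gather*}
Expanding in the basis $P^{(1)}_\mu$, one checks directly that $VQ_{(1,1)}=(t+2)(t+\theta+2)P^{(0)}_{(1,1)}$, in agreement with Theorem~\ref{fact}.
\end{Remark}

\end{document}
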